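\documentclass[11pt, letterpaper]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{times}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{mdframed}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}{Claim}
\newtheorem*{question*}{Question}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\snap}[3]{\langle #1\rangle^{#2}_{#3}}

\title{Doubly Logarithmic Switching Cost for\\ Dynamic Distributed Task Allocation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In dynamic distributed task allocation, $n$ agents with no memory and no communication divide themselves among $k$ tasks according to a changing demand vector. The \emph{switching cost} is the number of agents that move when one unit of demand moves. If every agent is needed, this cost is known to be $\Omega(\log n)$ for $k>3n$. Idle agents are known to lower the expected cost of randomized schemes.

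We show that they lower the worst-case cost of deterministic schemes almost as much. If a constant fraction of the agents is idle, the switching cost can be made $O((\log\log k)^6)$, for every $n$. This improves exponentially on the $O(\log n\log nk)$ bound of Berger, Kuszmaul, Polak, Tidor, and Wein. If an $\eps$ fraction is idle, our bound is $\log(1/\eps)\cdot(\log\log(k/\eps))^{O(1)}$, which matches the lower bound for randomized schemes up to the doubly logarithmic factor.

The result also settles a question about embedding symmetric difference into Hamming distance. We embed the $n$-element subsets of $[k]$ into $[k]^n$ with distortion $O((\log\log k)^6)$. The previous bound was $O(\log n\log k)$, and it was open whether this could be improved even by adding coordinates.
\end{abstract}

\section{Introduction}

A colony of ants or a swarm of robots must keep reassigning its members as the need for different kinds of work changes. Su, Su, Dornhaus, and Lynch~\cite{SSDL} proposed a model of this process in which every agent chooses its task by looking only at the current demands. An agent cannot recall what it was doing, so a small change in the demands may displace many agents. The goal is to keep that number small.

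Su and Wein~\cite{SW} proved the first non-trivial lower bounds in this model, and recast it as the problem of embedding symmetric difference into Hamming distance. They also observed that one task with plenty of demand can act as a buffer for the others. If each of the other $k-1$ tasks needs at most $n/(k-1)$ agents, then it can have its own dedicated agents, and only two agents ever switch. This argument says nothing once the other demands are uneven. In particular it does not apply when there are more tasks than agents.

We show that a buffer is enough on its own. With no condition on the other demands, it brings the switching cost down to a polynomial in $\log\log k$.

\subsection{Problem Statement}

We use the model of~\cite{SSDL,SW}. The agents are deterministic and may differ from one another. Each of them sees the whole demand vector, and none of them has memory or can send messages. We think of the last task as \emph{resting}, and we call the agents assigned to it \emph{idle}.

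\subsubsection{Formal statement}

There are $n$ agents and $k\ge 2$ tasks. A \emph{demand vector} is a vector $v=(v_1,\dots,v_k)$ of non-negative integers with sum $n$. It has \emph{slack} $\eps$ if $v_k\ge \eps n$. Two demand vectors are \emph{adjacent} if their $\ell_1$ distance is $2$.

An \emph{allocation} on a set $V$ of demand vectors consists of functions $f_1,\dots,f_n\colon V\to[k]$ such that, for each $v\in V$ and each task $i$, exactly $v_i$ agents $a$ have $f_a(v)=i$. Its \emph{maximum switching cost} is the largest value of $|\{a: f_a(v)\ne f_a(v')\}|$ over adjacent $v,v'\in V$.

\begin{mdframed}
\begin{question*}
How small can the maximum switching cost be on the demand vectors with slack $\eps$?
\end{question*}
\end{mdframed}

The question in~\cite{SSDL,SW} is the case $\eps=0$.

\subsubsection{Remarks}

\begin{remark}
The cost is a maximum over all adjacent pairs. The demands may therefore be chosen by an adversary who knows the functions $f_a$ and sees every past allocation.
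\end{remark}

\begin{remark}\label{rem:embed}
A demand vector is a multiset $S$ of $n$ tasks, and the string $f_1(v)\cdots f_n(v)$ is an ordering of $S$. An allocation on all demand vectors is thus a map from multisets to $[k]^n$. The maximum switching cost measures how much this map stretches symmetric difference into Hamming distance~\cite{SW}. One can also ask for a low-distortion map into $[k]^n$ whose values need not be orderings of their inputs. For sets, this is the \emph{densification} problem of~\cite{BKPTW}.
\end{remark}

\subsubsection{Applications}

\paragraph{Insect colonies.} Colonies often contain more workers than their tasks require. Radeva, Dornhaus, Lynch, Nagpal, and Su~\cite{RDLNS} studied how such extra workers affect the time needed to reach a good allocation. Our results show that extra workers can also reduce the amount of switching.

\paragraph{History-independent storage.} Suppose that every task other than resting has demand $0$ or $1$. Then the agents act as the slots of a table with load at most $1-\eps$, and the layout of the table depends only on the keys it holds. Maintaining such a layout with few moves is called \emph{stateless allocation}. It underlies strongly history-independent hashing~\cite{NT,BG,Kus}.

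\subsection{Past Work}

Su, Su, Dornhaus, and Lynch~\cite{SSDL} gave an upper bound of $k-1$ and a lower bound of $2$. Su and Wein~\cite{SW} raised the lower bound to $3$, and to $4$ for very large $k$.

The closest work to ours is by Berger, Kuszmaul, Polak, Tidor, and Wein~\cite{BKPTW}. They achieved maximum switching cost $O(\log n\log nk)$, and showed that the cost is $n$ when $k$ is a tower of height $\Omega(n)$. They deduced an embedding of the $n$-element subsets of $[k]$ into $[k]^n$ with distortion $O(\log n\log k)$. They left open whether this distortion is optimal, and whether a target space with more coordinates would allow a smaller one.

The randomized version of stateless allocation is well understood. There the layout may depend on random bits, and the cost is an expectation for a fixed pair of inputs. Kuszmaul~\cite{Kus}, following~\cite{BKPTW}, presents a scheme with expected cost $O(\log(1/\eps))$ and proves a nearly matching lower bound. Li, Liang, Yu, and Zhou~\cite{LLYZ} proved that $\Omega(\log(1/\eps))$ is necessary whenever $\eps\ge 1/n$ and there are at least $3n$ possible keys. In our terms, for $k>3n$ the maximum switching cost is $\Omega(\log(1/\eps))$ with slack $\eps\ge1/n$, and so it is $\Omega(\log n)$ without slack.

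For constant $\eps$, then, randomized schemes have constant expected cost. In the same range $k>3n$, we know of no earlier deterministic scheme with cost $o(\log n)$.

\subsection{Our results}

Our main result closes the gap between deterministic and randomized schemes up to doubly logarithmic factors. All logarithms are in base $2$ unless written $\ln$.

\begin{theorem}\label{thm:main}
Let $n\ge1$, $k\ge2$ and $0<\eps\le 1/2$, and put $\Lambda=\log\log(k/\eps)$. There is an allocation on the demand vectors with slack $\eps$ whose maximum switching cost is
\[
O\big(\Lambda^6+\Lambda^4\log(1/\eps)\big).
\]
\end{theorem}

For constant $\eps$ the bound is $O((\log\log k)^6)$, whatever the number of agents. Together with~\cite{LLYZ}, the theorem determines the optimal cost within a factor $(\log\log k)^{O(1)}$ for all $k>3n$ and $1/n\le\eps\le1/2$.

The buffer does not have to be a task that is known in advance.

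\begin{corollary}\label{cor:any}
For each fixed $\eps>0$ and all $k\geq 4$, there is an allocation with maximum switching cost $O((\log\log k)^6)$ on the set of all demand vectors with $\max_i v_i\ge\eps n$.
\end{corollary}

Our second result concerns embeddings. We write $|S\oplus S'|$ for the size of the symmetric difference of two multisets, counted with multiplicity, and $d$ for Hamming distance.

\begin{theorem}\label{thm:embed}
For all $n,k\ge2$ there is a map $\pi$ from the size $n$ multisets of $[k]$ to $[k]^n$ such that for all $S,S'$,
\[
\tfrac1{64}\,|S\oplus S'|\;\le\; d(\pi(S),\pi(S'))\;\le\; O\big((\log\log nk)^6\big)\cdot|S\oplus S'|.
\]
\end{theorem}

For sets we have $n\le k$, so the distortion is $O((\log\log k)^6)$. Hence the embedding of~\cite{BKPTW} can be improved exponentially, and no additional coordinates are needed. By~\cite{LLYZ}, when $k>3n$ a map whose values are orderings of its inputs has distortion $\Omega(\log n)$. For $k$ polynomial in $n$, the requirement of being an ordering therefore costs an exponential factor.

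Neither theorem can hold with a constant bound. This follows from a short adaptation of the Ramsey argument in~\cite{BKPTW}.

\begin{proposition}\label{prop:ramsey}
For all $m$ and $N$ there is a $k$ with the following property. For every map from the $m$-element subsets of $[k]$ to strings of length $N$, over any alphabet, some two sets that differ in one element have images at least as far apart as those of some two disjoint sets.
\end{proposition}

In particular every such map has distortion at least $m$. Also, with $m$ working agents and any fixed number of idle ones, the maximum switching cost is at least $m$ once $k$ is large enough.

Our constructions use the probabilistic method to choose certain fixed functions. We count moves and not running time, and we have not optimized the exponent $6$. Whether a constant cost is possible for constant $\eps$ and $k=n^{O(1)}$ remains open.

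\subsection{Our techniques}

With idle agents, a random hash function resolves a typical update in a constant number of moves. But an adversary who knows the function can prepare a long chain of collisions, and then set it off with a single update. An algorithm with memory could spread the resulting work over many updates. Our main task is to spread out work \emph{without} memory.

\subsubsection{Staggered snapshots}

We round each count to a multiple of $P$ in $P$ different ways, using $P$ different offsets. This gives $P$ coarse \emph{snapshots} of the input, and a unit change in a count affects only one of them. We then let each slot decide what to hold by consulting a single snapshot. Different slots now act on different versions of the input, so one might expect some items to be missed. This does not happen if the snapshots are nested.

For example, let $F_1\subseteq\dots\subseteq F_P$ be sets of size at most $P$, and let slot $p$ hold the $p^{th}$ smallest element of $F_p$. The rank of an element of $F_1$ in $F_p$ is a non-decreasing function of $p$. This function has a fixed point, so some slot holds the element. On the other hand, an \emph{arbitrary} change to one of the sets $F_p$ affects only one slot.

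Staggering is wasteful, since it needs many units of demand for each item that it places. We use it to give any sufficiently large group of items a small private reserve of slots.

\subsubsection{Merging groups}

Suppose that the items form large groups, and that the items of each group have already been numbered $1,2,3,\dots$. A collection of groups is then described by a short list of names and sizes. There are so few such lists that one fixed hash function works for all of them, apart from a small number of exceptional items. A second use of staggering places the exceptions in the reserve. The result is a numbering of the union of the groups.

In this way we pass from groups of size $M^{3/4}$ to groups of size $M$ at a small cost. After $O(\log\log n)$ levels a single group remains. The groups come from a binary search on the prefixes of the items' names, designed so that an update moves only a few items from one group to another.

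We borrow several standard tools: down-shifting of set systems~\cite{Alon,Frankl}, the sorting network of Ajtai, Koml\'os, and Szemer\'edi~\cite{AKS}, and binary search on prefix lengths~\cite{vEB,Willard}. The process that we stagger to build the reserves is a version of the multi-round balls-to-bins algorithm of~\cite{BKPTW}.

\section{Problem reformulation}

\subsection{Notation}

Let $[m]=\{1,\dots,m\}$. For partial maps $f$ and $f'$, let $\delta(f,f')$ be the number of arguments at which they disagree. An argument at which just one of them is defined counts as a disagreement. The function $\delta$ satisfies the triangle inequality. If $f$ is injective, then
\begin{equation}\label{eq:compose}
\delta(g\circ f,\;g'\circ f')\le\delta(f,f')+\delta(g,g').
\end{equation}
Indeed, at a disagreement $z$ with $f(z)=f'(z)$, the maps $g$ and $g'$ disagree at $f(z)$, and $f(z)$ determines $z$.

\subsection{Problem statement}

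It is more convenient to place units of demand in slots than to assign tasks to agents.

\begin{definition}[placement]
A \emph{placement} gives an injective partial map $f_I$ for each admissible input $I$. The inputs are sets or vectors of counts. The \emph{cost} of the placement is the largest value of $\delta(f_I,f_{I'})$, over admissible $I,I'$ such that $I'$ is obtained from $I$ by adding one element or increasing one count by one.
\end{definition}

\subsection{Restatement of results}

Our upper bounds all follow from the next theorem.

\begin{theorem}\label{thm:place}
Let $w=2^L$ for an integer $L\ge3$, let $1\le n\le 2^w$, and let $0<\eps\le1/2$. Let $\Sigma$ be a set of $\lfloor\eps n\rfloor$ \emph{spare slots}, disjoint from the integers. There is a placement of cost $O(L^6+L^4\log(1/\eps))$ that maps each $S\subseteq\{0,1\}^w$ with $|S|\le n$ injectively into $[\,|S|\,]\cup\Sigma$.
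\end{theorem}

\subsection{Reduction from the original problem statement}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We first remove the dependence on $n$. Let $g=\max\{1,\lfloor\eps n/(4k)\rfloor\}$ and form $g$ teams of $m=\lfloor n/g\rfloor$ agents. Any leftover agents always rest. Note that $m\le 8k/\eps$. For each task $x<k$, deal its $v_x$ units of demand to the teams in cyclic order. A team names its $i^{th}$ unit of task $x$ by the pair $(x,i)$.

Each team receives at most $(1-\eps/2)m$ units. This is clear if $g=1$. If $g\ge2$, then $k\le\eps n/(4g)\le\eps(m+1)/4\le\eps m/2$, so the number of units is at most
\[
(1-\eps)n/g+k-1\le(1-\eps)m+k\le(1-\eps/2)m .
\]

In each team, apply Theorem~\ref{thm:place} with size bound $\lfloor(1-\eps/2)m\rfloor$ and with $\eps/2$ in place of $\eps$. (If the size bound is $0$, everyone rests.) The names lie in $[k]\times[m]$, so we may take $L=O(\Lambda)$. At most $m$ slots are used, and we identify them with agents of the team. An agent whose slot holds $(x,i)$ performs task $x$, and an agent with an empty slot rests.

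Passing to an adjacent demand vector deletes at most one unit and inserts at most one unit. Each disagreement between two maps affects at most two slots. The maximum switching cost is thus at most four times the cost of the placement.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:any}]
We may assume $\eps\le1$. Cap each demand by setting $u_i=\min\{v_i,\lfloor\eps n/2\rfloor\}$, and give the remaining demand to a new resting task. The resulting vector has slack $\eps/2$. Allocate it by Theorem~\ref{thm:main}, with cost $D=O((\log\log k)^6)$. Then let the idle agents, in order of their IDs, fill the excess demands $v_i-u_i$ in order of the tasks. At most $2/\eps$ tasks have positive excess.

Adjacent vectors have equal or adjacent capped vectors, so at most $D$ agents switch in the first phase. The rank of every other idle agent changes by at most $D$, and each partial sum of the excess demands changes by at most $1$. Such an agent therefore switches only if its rank is within $D+1$ of a partial sum. There are $O(D/\eps)$ such ranks.
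\end{proof}

\section{The placement theorem}

In this section we prove Theorem~\ref{thm:place}. Fix $w$, $L$, $n$, $\eps$ and $\Sigma$ as in its statement. The letter $S$ denotes a subset of $\{0,1\}^w$ of size at most $n$.

A \emph{node} is a binary string $u$ of length $|u|\le w$. The nodes form a binary tree whose \emph{root} is the empty string. For a node $u$ other than the root, let $c_S(u)$ be the number of elements of $S$ with prefix $u$. For the root we use the convention $c_S(u)=n$.

\subsection{Proof framework}

The construction has three independent parts.

\paragraph{Step 1: Groups.} Given a size $\theta$, we label each element by a prefix that it shares with at least $\theta$ elements. No label is used too often, and an insertion changes few labels.

\paragraph{Step 2: Reserves.} We give every node $u$ a number of private spare slots proportional to $c_S(u)$. An insertion changes only three of these assignments.

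\paragraph{Step 3: Merging.} We combine numberings of several groups into a numbering of their union, sending a few items to the reserves.

\medskip
In Section~\ref{sec:assemble} we apply these steps at $O(L)$ different sizes.

\subsection{Preliminaries}

The first lemma numbers a set exactly. Its cost is logarithmic in the size of the set, so we apply it only to small sets.

\begin{lemma}[packing]\label{lem:pack}
Let $W,\Delta\ge2$ be integers. There is a placement of cost $O(\log\Delta\log W)$ that maps each $X\subseteq\{0,1\}^W$ with $|X|\le\Delta$ bijectively onto $[\,|X|\,]$.
\end{lemma}

\begin{proof}
Regard the strings as positions, and start each element of $X$ at its own position. A \emph{layer} is a collection of disjoint ordered pairs $(p,q)$ of positions. To apply it, in each pair we move the element at $q$ to $p$ if $p$ is vacant.

Run a sequence of layers on $X$ and on $X\cup\{z\}$. We claim that the occupied positions of the second run are always those of the first run together with one \emph{extra} position. Pairs that avoid the extra position act identically in the two runs. Suppose that a pair $(p,q)$ contains it. If the other position of the pair is vacant, the extra position becomes $p$. Otherwise it becomes $q$, and we call the layer a \emph{collision}. This proves the claim. An element that has the same position in both runs keeps this property, unless it occupies the other position of the pair in a collision. Hence the final positions disagree on at most one element per collision, in addition to $z$.

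We begin with $W$ layers. Layer $j$ pairs the strings that differ only in bit $j$, and $p$ is the one with a $0$ there. After layer $j$ the occupied set is closed under changing bit $j$ to $0$. Closure under changing an earlier bit $i$ to $0$ is preserved. To see this, consider two pairs of layer $j$ that differ only in bit $i$. The pair with a $0$ in bit $i$ holds at least as many elements as the other, and both pairs are filled starting from $p$.

After the $W$ layers, the occupied set is therefore closed under changing ones to zeros. It has size at most $\Delta$, so each occupied string has at most $\log\Delta$ ones. Layer $j$ sets bit $j$ of the extra position to $1$ exactly when it is a collision, and it leaves the other bits alone. So at most $\log\Delta$ of these layers are collisions.

At most $m=(W+1)^{\log\Delta}$ strings have at most $\log\Delta$ ones. Number them in a fixed order. By~\cite{AKS}, there is a sorting network of depth $O(\log m)$ on these positions. Applied to the indicator vector of the occupied set, it gives $O(\log m)$ layers that move the elements to the first $|X|$ positions. The total number of collisions is $O(\log\Delta\log W)$.
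\end{proof}

For integers $t\ge0$ and $1\le p\le P$, define
\[
\snap{t}{P}{p}=\Big\lfloor\frac{t+p-1}{P}\Big\rfloor .
\]

\begin{lemma}[staggering]\label{lem:stagger}
\leavevmode
\begin{enumerate}
\item We have $\lfloor t/P\rfloor=\snap tP1\le\snap tP2\le\dots\le\snap tPP=\lceil t/P\rceil$.
\item Increasing $t$ by one increases exactly one of these $P$ values, and increases it by one.
\item Every non-decreasing map $r\colon[P]\to[P]$ has a fixed point.
\end{enumerate}
\end{lemma}

\begin{proof}
Item 1 is immediate. For item 2, exactly one $p\in[P]$ makes $t+p$ a multiple of $P$. For item 3, take the largest $p$ with $r(p)\ge p$. Either $p=P$, or $r(p)\le r(p+1)\le p$. In both cases $r(p)=p$.
\end{proof}

\subsection{Step 1: Groups}

\begin{lemma}\label{lem:group}
Let $\theta\in[n]$. For every $S$ we can give each $z\in S$ a \emph{label}, which is a prefix of $z$ of length less than $w$, so that the following hold.
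\begin{enumerate}
\item Every label $u$ that is used has $c_S(u)\ge\theta$.
\item Every label is used by at most $2w\theta$ elements.
\item Adding an element to $S$ changes the labels of at most $4L$ elements of $S$.
\end{enumerate}
\end{lemma}

\begin{proof}
Define
\[
s_\ell=w/2^\ell,\qquad \Theta_\ell=2^\ell\theta,\qquad
\psi_\ell(t)=\max\{0,\min\{t,\,2\Theta_\ell-t\}\}.
\]
At the start every element is labeled by the root. We then perform rounds $\ell=1,\dots,L$. Before round $\ell$, the length of each label is a multiple of $s_{\ell-1}$ and is less than $w$. The \emph{class} of a label is the set of elements that currently have it.

In round $\ell$ we divide the class of each label $a$ into \emph{rows}. There is one row for each node $u$ that extends $a$ by $s_\ell$ bits, and it consists of the elements of the class with prefix $u$. In a row of size $t$, the lexicographically first $\psi_\ell(t)$ elements keep the label $a$, and the others take the label $u$. Since $|u|$ is an odd multiple of $s_\ell$, the class of $u$ gains elements in this round only.

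\subparagraph{Items 1 and 2.} A row loses elements only if its size exceeds $\Theta_\ell$. This gives item 1. For item 2, we claim that after round $\ell$, at most $\Theta_\ell$ elements of the class of any label $a$ share their first $|a|+s_\ell$ bits. This is trivial for $\ell=0$. For a label that existed before round $\ell$, it holds because $\psi_\ell\le\Theta_\ell$. For a label $u$ created from $a$ in round $\ell$, it follows from the claim for $\ell-1$, because $|u|+s_\ell=|a|+s_{\ell-1}$. Since $s_L=1$, each final class has at most $2\Theta_L=2w\theta$ elements.

\subparagraph{Item 3.} Compare the runs on $S$ and $S\cup\{z\}$. Call two sets of strings \emph{close} if, for every string $y$, the numbers of their elements that are lexicographically at most $y$ differ by at most one. We show by induction that after round $\ell$ there is a prefix $a$ of $z$, called the \emph{active} label, with two properties.
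\begin{itemize}
\item[(i)] The two versions of the class of $a$ are close. They differ only in elements that agree with $z$ on the first $|a|+s_\ell$ bits.
\item[(ii)] Every other class is either the same in both runs, or has size at most $\Theta_{\ell+1}$ in both runs.
\end{itemize}
For $\ell=0$ the root is active. Now consider round $\ell\geq1$. A class that is the same in both runs is split in the same way in both. A class of size at most $\Theta_\ell$ loses no elements. In the active class, all rows are the same in the two runs except the row of the prefix $u$ of $z$ of length $|a|+s_\ell$. The two versions $Z,Z'$ of this row are close, so their sizes differ by at most one. There are two cases.

If both sizes are at least $2\Theta_\ell$, then the whole row takes the label $u$ in both runs. The class of $a$ becomes the same in both runs, and $u$ becomes active. Property (i) holds because $|u|+s_\ell=|a|+s_{\ell-1}$.

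Otherwise both sizes are at most $2\Theta_\ell=\Theta_{\ell+1}$, so the class of $u$ satisfies (ii). The elements that keep the label $a$ form initial segments of $Z$ and $Z'$. The lengths $\psi_\ell(|Z|)$ and $\psi_\ell(|Z'|)$ of these segments differ by at most one, so the segments are close. All their elements have prefix $u$. Thus $a$ remains active, and the induction is complete.

Finally, suppose that an element has the same label in both runs before round $\ell$ and different labels after it. By the above it lies in $Z\cap Z'$. Its ranks in $Z$ and $Z'$ differ by at most one, so its rank in $Z$ is between $\psi_\ell(|Z|)-1$ and $\psi_\ell(|Z|)+2$. There are at most four such elements in each round.
\end{proof}

\subsection{Step 2: Reserves}

A \emph{ticket} is a pair $(u,i)$, where $u$ is a node and $i$ is a positive integer.

\begin{lemma}\label{lem:reserve}
There are an integer $K=O(w^3/\eps)$ and a placement of cost at most $3$ that, on input $S$, maps a set of tickets injectively into $\Sigma$. This set contains every ticket $(u,i)$ with $i\le c_S(u)/K$.
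\end{lemma}

\begin{proof}
Let $R=6w^2$, $G=\lceil 64R/\eps\rceil$, $K=4wG$ and $m=\lfloor4n/G\rfloor$. If $m=0$, then $n<K$ and the empty map works. So assume $m\ge1$.

\subparagraph{Approximate counts.} An insertion changes $w$ of the counts $c_S(u)$. We replace these by counts $\varphi(u)$ of which only one changes. Put a coin on each leaf in $S$, and process the tree from the leaves upward. A node $u$ other than the root that receives $I(u)$ coins keeps $\varphi(u)=\lfloor I(u)/(2w)\rfloor$ of them and passes the rest to its parent. The root discards what it receives, and has $\varphi=n$.

Every node other than the root passes on at least a $1-1/(2w)$ fraction of its coins. Hence every such node has $I(u)\ge(1-1/(2w))^w c_S(u)\ge c_S(u)/2$. It follows that
\[
\varphi(u)\ge\lfloor c_S(u)/(4w)\rfloor\quad\text{for every node $u$},\qquad\text{and}\qquad\sum_u\varphi(u)\le2n .
\]
An additional coin travels upward until it is kept or discarded. So an insertion changes at most one value $\varphi(u)$, and increases it by one.

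\subparagraph{Snapshots.} For $p\in[R]$ let
\[
X_p=\{(u,i): 1\le i\le\snap{\varphi(u)}Gp\}.
\]
By Lemma~\ref{lem:stagger}, $X_1\subseteq\dots\subseteq X_R$, and an insertion changes at most one $X_p$, by adding one ticket. If $i\le c_S(u)/K$, then $iG\le\varphi(u)$, so $(u,i)\in X_1$. Since $p\le G/2$, we have $\snap{\varphi(u)}Gp\le2\varphi(u)/G$, and therefore $|X_p|\le m$. All these tickets lie in the set $U$ of tickets with $i\le n$, which has size at most $2^{2w+1}$. Fix an ordering of $U$.

\subparagraph{A balls-to-bins process.} There are functions $h_1,\dots,h_{3w}\colon U\to[16m]$ such that every non-empty $X\subseteq U$ with $|X|\le m$ has $|h_j(X)|>|X|/2$ for some $j$. To see this, take random functions, and reveal the values of one of them on a set of size $s\le m$ one at a time. Each value repeats an earlier one with probability at most $1/16$. So there are at least $s/2$ repeats with probability at most $2^s16^{-s/2}=2^{-s}$. The probability that some set is bad for all the functions is at most $\sum_{s\ge1}2^{(2w+1)s}2^{-3ws}<1$.

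Repeat this list $2w$ times to obtain $h_1,\dots,h_R$. The \emph{process} on a set $X$ has $R$ rounds. In round $r$ the remaining tickets are sent to bins by $h_r$, and the smallest ticket in each non-empty bin is removed.

Suppose that a pass of $3w$ rounds starts with a set $Y$ of size at most $m$ and ends with $Y'\ne\emptyset$. In some round of the pass more than $|Y'|/2$ bins are non-empty, so $|Y'|<\frac23|Y|$. Since $(3/2)^{2w}>2^w\ge m$, the process removes every ticket of $X$ whenever $|X|\le m$.

If one ticket is added to the set remaining before a round, then the set remaining after the round either stays the same or gains one ticket. By induction we obtain two facts.
\begin{itemize}
\item[(a)] Enlarging $X$ cannot make a ticket be removed in an earlier round.
\item[(b)] Adding one ticket to $X$ changes what is removed from at most one bin in each round.
\end{itemize}

\subparagraph{The placement.} Since $16mR\le\eps n$, we can identify the pairs $(p,\beta)\in[R]\times[16m]$ with distinct spare slots. Slot $(p,\beta)$ \emph{holds} the ticket, if there is one, that is removed from bin $\beta$ in round $p$ of the process \emph{on $X_p$}.

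Let $q\in X_1$, and let $r(p)$ be the round in which the process on $X_p$ removes $q$. By (a), $r$ is non-decreasing, so $r(p)=p$ for some $p$. Thus some slot holds $q$. We map $q$ to the first such slot. This map on $X_1$ is injective because a slot holds at most one ticket.

An insertion changes at most one $X_p$, so by (b) it changes what is held by at most one slot. This affects at most two tickets, and at most one ticket joins $X_1$.
\end{proof}

\subsection{Step 3: Merging}

In the next lemma, $v$ assigns a non-negative integer $v_x$ to every node $x$, and $|v|=\sum_xv_x$. One should think of $v_x$ as the size of a group named $x$. The lemma ignores $2P$ items from each group, which will be stored in that group's reserve.

\begin{lemma}\label{lem:merge}
Let $A\ge\max\{128,w+2\}$ be a power of $2$, let $M$ be a power of $4$ with $A^8\le M\le2^{w+2}$, and let $P=A^2\sqrt M$. There is a placement of cost $O(L\log A)$ that, on each input $v$ with $|v|\le M$, maps the set
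\[
T(v)=\{(x,i):1\le i\le v_x-2P\}
\]
injectively into the union of $[\,|v|\,]$ and a fixed set of $3M/A$ \emph{overflow slots}.
\end{lemma}

\begin{proof}
Let $B=M/A^5$ and $\mu=A^4$. We will use the following consequences of the hypotheses:
\[
P\ge\mu,\qquad M/P=P/A^4,\qquad P\le M/(2A),\qquad P/B\le\mu/2,\qquad \ln(B+1)\le A .
\]
A \emph{token} is a pair $(x,i)$ with $x$ a node and $i\in[M]$. We distribute the tokens among $B$ \emph{buckets} by a fixed function $h$.

\subparagraph{Choosing $h$.} Call a set $E$ of tokens \emph{coarse} if $|E|\le M$ and $E=\{(x,i):1\le i\le Pe_x\}$ for some non-negative integers $e_x$. Call a bucket \emph{heavy for $E$} if it contains more than $|E|/B+\mu/2$ tokens of $E$.

\begin{claim}\label{claim:hash}
There is an $h$ such that, for every coarse $E$, the buckets that are heavy for $E$ contain at most $P$ tokens of $E$ in total.
\end{claim}

Choose $h$ uniformly at random. Suppose that the condition fails for $E$, and let $H$ be a minimal set of heavy buckets that together contain $Y>P$ tokens of $E$. By minimality, $|H|\le2P/\mu+1\le3P/A^4$. Put $\gamma=1/(2A)$ and $y=|H|\,|E|/B$. Since $y\le|H|A^5$, we have $Y>y+|H|\mu/2\ge(1+\gamma)y$. Therefore
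\[
Y\ge(1+\gamma)\bar y,\qquad\text{where }\ \bar y=\max\{y,\;P/(1+\gamma)\}\ge P/2 .
\]
For fixed $E$ and $H$, the variable $Y$ is binomial with mean $y\le\bar y$. By the Chernoff bound, the displayed event has probability at most $\exp(-\gamma^2\bar y/3)\le\exp(-P/(24A^2))$.

A coarse set is described by a list of at most $M/P$ nodes. So there are at most $2^{(w+1)M/P}\le\exp(P/A^3)$ coarse sets. There are at most $(B+1)^{3P/A^4}\le\exp(3P/A^3)$ choices of $H$. Since $4/A^3<1/(24A^2)$, a union bound proves the claim. Fix such an $h$.

\subparagraph{Snapshots.} For $p\in[P]$ define
\[
E_p=\big\{(x,i):1\le i\le P\big(\snap{v_x}Pp-1\big)\big\},
\qquad
t_p=P\cdot\snap{\,|v|\,}{P}{P+1-p}.
\]
By Lemma~\ref{lem:stagger}, the upper limit on $i$ lies strictly between $v_x-2P$ and $v_x$. Hence $|E_p|\le|v|$, each $E_p$ is coarse, and
\[
T(v)\subseteq E_1\subseteq\dots\subseteq E_P .
\]
Also $t_1\ge\dots\ge t_P$, and each $t_p$ is within $P$ of $|v|$.

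A bucket is \emph{closed at $p$} if it contains more than $t_p/B+\mu$ tokens of $E_p$. Let $F_p$ be the set of tokens of $E_p$ that lie in buckets closed at $p$. The sets $E_p$ grow with $p$ and the thresholds do not, so $F_1\subseteq\dots\subseteq F_P$. Moreover
\[
t_p/B+\mu\ge(|v|-P)/B+\mu\ge|E_p|/B+\mu/2 ,
\]
so a bucket closed at $p$ is heavy for $E_p$. By Claim~\ref{claim:hash}, $|F_p|\le P$.

\subparagraph{Repair slots.} Set aside $P$ overflow slots as \emph{repair slots}, and fix an ordering of the tokens. Repair slot $p$ \emph{holds} the $p^{th}$ smallest token of $F_p$, if there is one. The rank in $F_p$ of a token of $F_1$ is a non-decreasing function from $[P]$ to $[P]$. By Lemma~\ref{lem:stagger}, every token of $F_1$ is held by some repair slot. We map each token of $T(v)$ that is held by a repair slot to the first such slot.

\subparagraph{The remaining tokens.} Let $X_\beta$ be the set of tokens of $T(v)$ that lie in bucket $\beta\in[B]$ and are held by no repair slot. If $\beta$ is closed at $1$, then $X_\beta$ is empty. Otherwise
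\[
|X_\beta|\le t_1/B+\mu\le|v|/B+3\mu/2\le\lfloor|v|/B\rfloor+2\mu\le A^6 .
\]
Give bucket $\beta$ a fixed list of slots, consisting of $2\mu$ private overflow slots followed by the integers $\beta,\beta+B,\beta+2B,\dots$. Tokens can be written with $O(w)$ bits. Use Lemma~\ref{lem:pack} with $\Delta=A^6$ to map $X_\beta$ onto the first $|X_\beta|$ entries of the list. At most $\lfloor|v|/B\rfloor$ of the integers are used, so all the used integers are at most $|v|$. The number of overflow slots is $2\mu B+P\le3M/A$.

\subparagraph{Cost.} Increase one $v_x$ by one. This changes at most one $E_p$ and one $t_{p}$, so it changes what is held by at most two repair slots. That affects at most four tokens, and at most one token joins $T(v)$. The sets $X_\beta$ thus undergo at most five insertions and deletions in total. Performing the deletions first keeps their sizes at most $\Delta$. By Lemma~\ref{lem:pack}, each operation costs $O(L\log A)$.
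\end{proof}

\subsection{Proof of Theorem~\ref{thm:place}}\label{sec:assemble}

\subsubsection{Parameters}

Let $K$ be given by Lemma~\ref{lem:reserve}, let $\tau=w^{4L+1}$, and let $A$ be the least power of $2$ that is at least $8wK\tau$. Then
\[
\log A=O(L^2+\log(1/\eps)).
\]
If $n\le A^{13}$, the theorem follows from Lemma~\ref{lem:pack}. So assume that $n>A^{13}$.

Start with the least power of $4$ that is at least $n$. Repeatedly replace the current number $M$ by the least power of $4$ that is at least $M^{3/4}$, and stop at the first number that is at most $A^{13}$. List the numbers obtained as $M_0<M_1<\dots<M_J$. Then $n\le M_J<4n\le2^{w+2}$ and $A^9<M_0\le A^{13}<M_1$. For $j\ge1$ we have $\log M_{j-1}\le\frac34\log M_j+2\le\frac45\log M_j$, so
\[
J\le\log_{5/4}(w+2)\le4L .
\]
Let $\theta_j=M_j/(2w)$, which is an integer in $[n]$. For $j\ge1$ let $P_j=A^2\sqrt{M_j}$. Since $M_{j-1}\ge M_j^{3/4}\ge A^{13/4}\sqrt{M_j}$ and $A^{1/4}\ge2$,
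\begin{equation}\label{eq:quota}
2P_j\le M_{j-1}/A .
\end{equation}

\subsubsection{Cells}

For $0\le j<J$, let $\lambda_j(z)$ be the label of $z$ given by Lemma~\ref{lem:group}, applied to $S$ with $\theta=\theta_j$. Let $\lambda_J(z)$ be the root. Each of these labelings is computed directly from $S$, so a change in one of them causes no change in another.

The \emph{level $j$ cell} of $z$ is the tuple $(\lambda_j(z),\dots,\lambda_J(z))$, and we say that this cell contains $z$. A level $j$ cell contains at most $M_j$ elements. Deleting the first entry $x$ of a level $j-1$ cell gives a level $j$ cell, its \emph{parent}. We call the former cell the \emph{child $x$} of the latter. There is just one level $J$ cell, and it contains all of $S$.

The entries of a cell are prefixes of one string. A cell is therefore determined by its longest entry $u$ and by its \emph{shape}, the list of the lengths of its entries. There are at most $\sum_{j=0}^Jw^{J-j}\le\tau$ shapes. Number them with distinct elements of $[\tau]$. If a cell has longest entry $u$ and shape number $\sigma$, define its $i^{th}$ ticket to be $(u,\sigma+(i-1)\tau)$. Different cells have no tickets in common.

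\begin{claim}\label{claim:tickets}
If a level $j$ cell contains an element of $S$, then the map of Lemma~\ref{lem:reserve} is defined on its first $4M_j/A$ tickets.
\end{claim}

\begin{proof}
The longest entry $u$ is either the root or a label used at some level $j'\ge j$. In both cases $c_S(u)\ge\theta_j$. The second coordinate of each of these tickets is at most $4M_j\tau/A\le M_j/(2wK)=\theta_j/K$.
\end{proof}

The first $3M_j/A$ tickets of a level $j$ cell are its \emph{overflow tickets}. The next $M_j/A$ are its \emph{initial tickets}.

\subsubsection{The placement}

A cell $C$ that contains $t$ elements has $t$ \emph{virtual slots} $(C,1),\dots,(C,t)$. We pass the elements up through the levels by maps $g_0,g_1,\dots,g_J$.

The map $g_0$ sends the elements of each level $0$ cell bijectively to the virtual slots of that cell. It is given by Lemma~\ref{lem:pack} with $\Delta=M_0$.

For $j\ge1$, the map $g_j$ is defined on all virtual slots of level $j-1$, whether or not an element reaches them. Consider a level $j$ cell $C$, and let $v_x$ be the number of elements in its child $x$. Then $|v|\le M_j$ is the number of elements in $C$. The virtual slot with index $i$ of child $x$ is treated as follows.
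\begin{itemize}
\item If $i\le2P_j$, it is sent to the $i^{th}$ initial ticket of that child. This ticket exists by~\eqref{eq:quota}.
\item If $i>2P_j$, it is regarded as the token $(x,i-2P_j)\in T(v)$, and is placed by Lemma~\ref{lem:merge} with $M=M_j$. Here we identify $[\,|v|\,]$ with the virtual slots of $C$, and the overflow slots with the overflow tickets of $C$.
\end{itemize}
Thus $g_j$ uses the initial tickets of level $j-1$ and the overflow tickets of level $j$, and no other map uses these. Extend $g_j$ by the identity on all tickets set aside for $g_1,\dots,g_{j-1}$. Each $g_j$ is injective, and so is
\[
g=g_J\circ\dots\circ g_0 .
\]
The map $g$ sends each element of $S$ to a virtual slot of the level $J$ cell, or to an overflow or initial ticket of a non-empty cell. We finish by sending the $i^{th}$ virtual slot of the level $J$ cell to $i\in[\,|S|\,]$, and sending tickets into $\Sigma$ by Lemma~\ref{lem:reserve}. By Claim~\ref{claim:tickets}, the result is an injective map from $S$ into $[\,|S|\,]\cup\Sigma$.

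\subsubsection{The cost}

The definition of $g$ makes sense for any set of elements with tuples of labels, provided that every level $j$ cell contains at most $M_j$ elements. The labels need not come from Lemma~\ref{lem:group}, since $g$ treats tickets as formal symbols.

Inserting or deleting one labeled element changes one cell at each level. It changes $g_0$ on $O(L\log A)$ arguments. For $j\ge1$, it changes one count $v_x$ in one cell by one, so it changes $g_j$ on $O(L\log A)$ arguments. By~\eqref{eq:compose}, it changes $g$ on $O(JL\log A)$ arguments.

Now compare $S$ with $S\cup\{z\}$. By Lemma~\ref{lem:group}, at most $4LJ$ elements of $S$ change their tuples of labels. Delete these elements one at a time. Then insert them with their new labels, and insert $z$. Every intermediate labeled set is contained in the first one or the last one, so the bounds on cell sizes hold throughout. Hence $g$ changes on $O(L^2J^2\log A)$ arguments. The final map into $\Sigma$ adds at most $3$. The cost is therefore
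\[
O(L^4\log A)=O(L^6+L^4\log(1/\eps)),
\]
which proves Theorem~\ref{thm:place}. \qed

\section{Embeddings into Hamming space}

\subsection{Proof overview}

Theorem~\ref{thm:place} immediately gives an embedding with slightly more than $n$ coordinates. To remove the additional coordinates, we store the low tasks at the left end of an array and the high tasks at the right end. The top bit of an entry is then almost determined by its position, so a local recoding saves a constant number of bits per entry. This pays for the spare slots if $\eps$ is about $1/\log k$. For that choice, $\log(1/\eps)$ is only $O(\log\log k)$.

\subsection{Proof of Theorem~\ref{thm:embed}}

Two multisets $S,S'$ of size $n$ are joined by a path of $|S\oplus S'|/2$ steps, each of which replaces one element. So it suffices to prove the upper bound for one such step. We will also use the following observation. If one array contains the elements of $S$ and another contains those of $S'$, possibly with blanks, then they differ in at least $|S\oplus S'|/2$ positions.

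Represent the $i^{th}$ copy of task $x$ by the pair $(x,i)\in[k]\times[n]$. These pairs can be written with $w=2^L$ bits, where $L\ge3$, $n\le 2^w$ and $L=O(\log\log nk)$. Let $b=\lfloor16\log k\rfloor$.

\subparagraph{Small cases.} If $k<100$, list $S$ in sorted order. A replacement then changes at most $k-1$ positions. If $n<64b$, list $S$ in the order given by Lemma~\ref{lem:pack}. A replacement then changes $O(L\log n)=O(L^2)$ positions. In both cases the lower bound follows from the observation. From now on assume that $k\ge100$ and $n\ge64b$.

\subparagraph{The array.} Let $\eps=1/(4b)$ and $e=\lfloor\eps n\rfloor$. Call a task \emph{low} if it is at most $\lceil k/2\rceil$, and \emph{high} otherwise. Take an array of length $n+2e$. Place the pairs that represent low tasks by Theorem~\ref{thm:place}, using the first $e$ positions as $\Sigma$ and the following positions as $1,2,\dots$. Place the pairs that represent high tasks in the same way, reading the array from the right. The two sets of pairs have total size $n$, so they use disjoint parts of the array.

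In each position write the task of the pair placed there, or a blank if there is none. Every low task appears to the left of every high task. Since $\log(1/\eps)=O(L)$, replacing one element of $S$ changes $O(L^6)$ positions.

\subparagraph{Recoding.} Cut the array into \emph{blocks} of $16$ positions, padding the last block with blanks. A block consists of a prefix of low tasks and blanks, followed by high tasks and blanks. Since $k\ge100$, the number of possible blocks is at most
\[
17\,(\lceil k/2\rceil+1)^{16}\le17\cdot2^{-16}(1+3/k)^{16}\,k^{16}\le2^{-11}k^{16}\le2^{b-1}.
\]
Encode each block with $b-1$ bits by a fixed injective code, and concatenate the codes. As $n\ge64b$, the total number of bits is at most
\[
(b-1)\Big(\frac n{16}+\frac n{32b}+1\Big)\le\frac{bn}{16}-\frac n{32}+b\le b\Big(\frac n{16}-1\Big)\le b\Big\lfloor\frac n{16}\Big\rfloor .
\]
Pad with zeros and cut the result into $\lfloor n/16\rfloor$ \emph{words} of $b$ bits. Since $2^b\le k^{16}$, each word can be written injectively as $16$ symbols of $[k]$. Append a fixed string to bring the length to $n$. This is $\pi(S)$.

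\subparagraph{Distortion.} The code of a block meets at most two words, and a word meets the codes of at most two blocks. If two arrays differ in $t$ positions, then they differ in at least $t/16$ and at most $t$ blocks. Their images therefore differ in at least $t/32$ and at most $32t$ coordinates. The upper bound follows from the bound $O(L^6)$ above, and the lower bound follows from $t\ge|S\oplus S'|/2$. \qed

\subsection{Proof of Proposition~\ref{prop:ramsey}}

Let $\pi$ be the map. Color each $(m+1)$-element subset of $[k]$ by the set of coordinates in which the image of its first $m$ elements differs from the image of its last $m$ elements. There are at most $2^N$ colors. By Ramsey's theorem, if $k$ is large enough then there are $x_1<\dots<x_{2m}$ all of whose $(m+1)$-element subsets have the same color $I$.

For $0\le i\le m$ let $S_i=\{x_{i+1},\dots,x_{i+m}\}$. The strings $\pi(S_{i-1})$ and $\pi(S_i)$ differ exactly in the coordinates of $I$. So $\pi(S_0)$ and $\pi(S_m)$ agree outside $I$, and
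\[
d(\pi(S_0),\pi(S_m))\le|I|=d(\pi(S_0),\pi(S_1)).
\]
The sets $S_0$ and $S_m$ are disjoint, while $S_0$ and $S_1$ differ in one element. \qed

\end{document}
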